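# The multicolour size-Ramsey number of odd cycles and long subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $k$-colour size-Ramsey number of a long odd cycle $C_n$ is $\Theta(k4^kn)$. The previous bounds were $2^{k-1}n$ and $2^{34k+o(k)}n$. More generally, we determine up to absolute constant factors the $k$-colour size-Ramsey number of every large connected graph obtained by subdividing each edge of a bounded-degree graph sufficiently many (logarithmically many) times. The upper bound extends the double-tree method of Krivelevich, Kronenberg and Mond to graphs that are too sparse for the regularity lemma.

## 1. Introduction

The *size-Ramsey number* $\hat R_k(H)$ is the least number of edges in a graph $G$ such that every $k$-colouring of $E(G)$ contains a monochromatic copy of $H$. A *$\lambda$-subdivision* is obtained from a graph without isolated vertices by replacing each edge with a path of length at least $\lambda$. The lengths may differ.

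### Previous results

For paths, Beke, Li and Sahasrabudhe [1] proved $\hat R_k(P_n)=\Theta(k^2\log k)\,n$, matching an upper bound of Krivelevich [13]. For even cycles, Wang and Wang [17] obtained the same order. Both results hold for $n\ge200\log k$.

For odd cycles, even the base of the exponential growth in $k$ was unknown. Haxell, Kohayakawa and Łuczak [7] proved that $\hat R_k(C_n)$ is linear in $n$. Javadi and Miralaei [10] proved the lower bound $2^{k-1}n$ and an upper bound $2^{O(k^2)}n$. Bradač, Draganić and Sudakov [2] improved the upper bound to $2^{O(k)}n$. The best bounds I know of for large odd $n$ are
$$2^{k-1}n\le \hat R_k(C_n)\le O\big(2^{34k}k^6\log^5k\big)\,n,$$
where the upper bound is due to Javadi, Kohayakawa and Miralaei [8].

Draganić, Krivelevich and Nenadov [5] proved that $n$-vertex $(A\log n)$-subdivisions of maximum degree $\Delta$ have linear size-Ramsey numbers when $A=A(k,\Delta)$ is large. The known explicit bounds are:

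- $O(2^{34k}k^6\log^5k\cdot\Delta^5\log\Delta)\,n$ in general [8];
- $O(k^{34}\Delta^5\log\Delta)\,n$ when all path lengths are even [8];
- $k^{400\Delta\log\Delta}n$ for bipartite subdivisions [9].

### New results

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for every $k\ge2$ and every odd $n\ge n_0(k)$,*
$$c\,k4^kn\le \hat R_k(C_n)\le C\,k4^kn .$$

Since $C_n$ is a $\lfloor n/3\rfloor$-subdivision of a triangle, this is a special case of the next theorem.

**Theorem 2.** *For all $k,\Delta\ge2$ there are $A$ and $n_0$ such that the following holds. If $H$ is a connected $(A\log n)$-subdivision with $n\ge n_0$ vertices and maximum degree $\Delta$, then*
$$\hat R_k(H)=\begin{cases}\Theta\big((k+\Delta)\,4^k\,n\big)&\text{if $H$ is not bipartite,}\\[2pt] \Theta\big((\log k+\Delta)\,k^2\,n\big)&\text{if $H$ is bipartite.}\end{cases}$$
*The implied constants are absolute.*

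The first lower bound is proved for every large connected non-bipartite graph. In each upper bound, a single colour contains all the subdivisions in question.

Wang and Wang [17] conjectured the order $k^2\log k\cdot n$ for even subdivisions of a fixed graph with path lengths $\Omega(\log k)$. Theorem 2 confirms this order for path lengths at least $A\log n$, but not in their full range. I do not optimise $A$ or $n_0$, and the results of [8, 9] allow shorter paths.

### Method

Krivelevich, Kronenberg and Mond [14] find a cycle of prescribed length as follows. They embed a path with a tree at each end, where each tree has linearly many leaves, all at the same depth. Any edge between the two leaf sets then closes a cycle whose length was fixed in advance. The closing edge comes from a regular pair, and parity is supplied separately by an odd cycle in the reduced graph.

A host of optimal size is too sparse to supply the closing edge in this way. We replace that edge by a path of one fixed length $L$. Lemma 6 shows that, in a suitable subgraph, any two large sets on the appropriate sides are joined by a path of length exactly $L$. The double trees then give paths of prescribed lengths while losing only absolute constant factors. Parity is supplied by short "ears".

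The lower bound for odd cycles comes from a vertex colouring with small monochromatic components (Proposition 12(a)). Other borrowed ideas are credited where they are used.

**Notation.** Logarithms are natural unless a base is shown. We write $|J|$ for the number of vertices of a graph $J$, $\delta(J)$ for its minimum degree, and $e_J(X)$ for the number of edges inside $X$. The set of all vertices with a neighbour in $X$ is $\Gamma(X)$; it may meet $X$. A path may be a single vertex.

## 2. The host graph

In Sections 2–4, fix $k,\Delta\ge2$ and an integer $K\ge2$, which will be chosen in terms of $k$. Let $n$ be sufficiently large in terms of these. Put
$$D=\max\{\Delta,\lceil100\log(eK)\rceil\},\qquad M=K^3D^2,\qquad L=400DK^2+2,$$
$$s=64n,\qquad m=400s,\qquad N=Km,\qquad \rho=\lceil\log_2m\rceil .$$

**Lemma 3.** *There is a graph $G$ with $N$ vertices, at most $DK^2m/4$ edges, maximum degree at most $M$ and girth greater than $L+2$, such that*

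- **(G1)** $e_G(X)\le D|X|$ *whenever* $|X|\le m$;
- **(G2)** $e_G(X)\ge D|X|^2/(25m)$ *whenever* $|X|\ge m$.

*Proof.* Take $G(N,p)$ with $p=D/(4m)$. With probability $1-o(1)$ it has at most $pN^2=DK^2m/4$ edges. The probability that (G1) fails is at most
$$\sum_{x=1}^m\left[\frac{eN}{x}\Big(\frac{exp}{2D}\Big)^{D}\right]^x=\sum_{x=1}^m\left[eK\Big(\frac e8\Big)^D\Big(\frac xm\Big)^{D-1}\right]^x\le\sum_{x=1}^m2^{-x}\frac xm=o(1).$$

By Chernoff's inequality, a given set of size $x\ge m$ spans fewer than $Dx^2/(17m)$ edges with probability at most $e^{-Dx/65}$. There are at most $(eK)^x\le e^{Dx/100}$ sets of size $x$. So with probability $1-o(1)$ there is no such set.

The degree of a vertex has second moment at most $2(pN)^2=D^2K^2/8$. Hence the expected number of edges at vertices of degree greater than $M$ is at most $ND^2K^2/(8M)=m/8$. The expected number of cycles of length at most $L+2$ is bounded independently of $n$. Thus, with probability at least $3/4$, deleting at most $m$ edges gives the degree and girth conditions. For $x\ge m$ we have $m\le Dx^2/(100m)$, so (G2) holds after the deletion. ∎

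Fix this graph $G$. We use two standard consequences of local sparsity (compare [13]).

**Lemma 4.** *Let $J\subseteq G$.*

(a) *If every vertex of $X$ has at least $2aD$ neighbours in $Y$, then $|X\cup Y|\ge\min\{m,a|X|\}$. In particular, if $\delta(J)\ge4D$, then every ball of radius $\rho$ in $J$ has at least $m$ vertices.*

(b) *Every $W\subseteq V(J)$ with $|W|\le m/2$ lies in a set $W^*\subseteq V(J)$ with $|W^*|\le2|W|$ such that each vertex of $J-W^*$ has at most $2D$ neighbours in $W^*$.*

*Proof.* (a) The set $X\cup Y$ spans at least $aD|X|$ edges, so the bound follows from (G1). For balls, apply it repeatedly with $a=2$.

(b) Starting from $W$, repeatedly add a vertex with more than $2D$ neighbours in the current set. If $W\neq\emptyset$ and this happened $|W|$ times, we would have $2|W|$ vertices spanning more than $2D|W|$ edges, contrary to (G1). ∎

Call a graph $J$ *$(a,b)$-linked* if, for all $X,Y,Z\subseteq V(J)$ with $|X|,|Y|\ge a$ and $|Z|\le b$, the graph $J-Z$ contains a path from $X$ to $Y$.

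If $J$ is not $(a,b)$-linked, then it has a *separation* $V(J)=U_1\cup U_2$ with $|U_1|,|U_2|\ge a$, with $|U_1\cap U_2|\le b$, and with every edge inside $U_1$ or inside $U_2$. Indeed, let $S$ be the set reachable from $X\setminus Z$ in $J-Z$, and take $U_1=S\cup Z$ and $U_2=V(J)\setminus S$.

A *hub* is a bipartite $(2s,s)$-linked subgraph $F\subseteq G$ with $|F|>m$ and $\delta(F)\ge300D$. We write $\pi:V(F)\to\{0,1\}$ for its bipartition. Hubs are found by Mader's argument for highly connected subgraphs [15].

**Lemma 5.** *Every $J\subseteq G$ with $e(J)\ge600D|J|>0$ contains a hub.*

*Proof.* Let $J'$ be a spanning bipartite subgraph of $J$ with at least $300D|J|$ edges. By (G1), $|J|>m$. So we may choose a minimal set $U$ with
$$|U|\ge2s\quad\text{and}\quad e_{J'}(U)>300D(|U|-s).$$
Put $F=J'[U]$. Since $e(F)>150D|U|$, (G1) gives $|U|>m$. Applying minimality to $U\setminus\{v\}$ shows that each $v$ has degree greater than $300D$ in $F$.

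If $F$ is not $(2s,s)$-linked, take a separation $(U_1,U_2)$ as above. Both sets are proper subsets of $U$, so
$$e(F)\le300D(|U_1|+|U_2|-2s)\le300D(|U|-s),$$
a contradiction. ∎

## 3. Paths of prescribed length

Throughout this section $F$ is a hub, and neighbourhoods are taken in $F$. The first lemma replaces the closing edge of [14].

**Lemma 6.** *Let $X,Y,W\subseteq V(F)$ with $|X|,|Y|\ge s$ and $|W|\le s/4$. Suppose that $\pi$ is constant on $X$ and on $Y$, and that $\pi(X)+\pi(Y)\equiv L\pmod 2$. Then $F-W$ contains a path of length exactly $L$ with one end in $X$ and the other in $Y$.*

*Proof.* Take $W^*$ from Lemma 4(b) and put $F'=F-W^*$. Then $|W^*|\le s/2$ and $\delta(F')\ge298D$.

A walk is *non-backtracking* if it never returns immediately along the edge just used. For $i\ge1$, let $E_i$ be the set of directed edges that occur as the last step of a non-backtracking walk of length $i$ in $F'$ starting in $X\setminus W^*$. Let $X_i$ be the set of their heads. Let $B_i$ be the set of $v\in X_i$ for which some edge of $F'$, directed into $v$, is not in $E_i$.

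Suppose $v\in X_i$ has degree $d$ in $F'$ and is entered by $a$ edges of $E_i$. The number of edges of $E_{i+1}$ leaving $v$ is $d-1$ if $a=1$, and $d$ if $a\ge2$. As $d\ge3$, this number is at least $a$, and it is at least $a+1$ unless $a=d$. Therefore
$$|E_{i+1}|\ge|E_i|+|B_i|.$$
All edges of $E_i$ point to the same side of $F$, so $|E_i|\le e(F)$. Hence $\sum_{i=1}^{L-1}|B_i|\le e(F)$, and for some $1\le i\le L-2$ the set $B=B_i\cup B_{i+1}$ satisfies
$$|B|\le\frac{2e(F)}{L-2}\le \frac s2 .$$

Put $X^*=X_i\cup X_{i+1}$. A vertex of $X_i\setminus B$ has all its $F'$-neighbours in $X_{i+1}$. A vertex of $X_{i+1}\setminus B$ has all its $F'$-neighbours in $X_i$. So a path in $F'-B$ that starts in $X^*$ stays in $X^*$.

The set $X^*$ spans at least $|E_{i+1}|\ge|E_1|\ge149Ds$ edges, so $|X^*|>2s$ by (G1). Define sets $Y_j$ from $Y$ in the same way. The same count shows that $Y^*=Y_{L-i-1}\cup Y_{L-i}$ has more than $2s$ vertices.

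Since $|W^*\cup B|\le s$ and $F$ is $(2s,s)$-linked, $F'-B$ contains a path from $X^*$ to $Y^*$. Its last vertex $v$ lies in $(X_j\cap Y_{j'})\setminus B$ for some $j\in\{i,i+1\}$ and $j'\in\{L-i-1,L-i\}$. Parity forces $j+j'=L$.

Take a non-backtracking walk of length $j'$ in $F'$ from $Y$ to $v$. Since $v\notin B_j$, there is one of length $j$ from $X$ to $v$ that arrives by a different edge. Together they form a non-backtracking walk of length $L$. The girth exceeds $L$, so this walk is a path. ∎

To embed trees we use the method of Friedman and Pippenger [6], with leaf removal as in [5]. Part (iv) below lets us add the path given by Lemma 6.

Put $r=33$. Lemma 4(a) with $a=133$ gives
$$|\Gamma(X)|\ge4r|X|\qquad\text{whenever }|X|\le3s.\tag{1}$$

Let $T\subseteq F$ be a rooted forest in which every vertex has at most $r$ children. Let $c_T(v)$ be $r$ minus the number of children of $v$, with $c_T(v)=r$ for $v\notin V(T)$. Call $T$ *good* if
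$$f_T(X):=|\Gamma(X)\setminus V(T)|-\sum_{v\in X}c_T(v)\ge0\qquad\text{for all }X\subseteq V(F)\text{ with }|X|\le2s.$$

**Lemma 7.** (i) *If every vertex of $F$ has at most $2D$ neighbours in $R\subseteq V(F)$, then the edgeless forest on $R$ is good.*

*Now let $T$ be good, with $|T|\le3s$.*

(ii) *Deleting a childless non-root vertex leaves a good forest.*

(iii) *If $v\in V(T)$ and $c_T(v)>0$, then a new child of $v$ can be added so that the forest remains good.*

(iv) *There is a set $W\supseteq V(T)$ with $|W|\le2|T|$ such that, for every path $P$ of length $L$ in $F-W$, adding the vertices of $P$ to $T$ as isolated roots gives a good forest.*

*Proof.* (i) Apply Lemma 4(a) with $Y=\Gamma(X)\setminus R$ and $a=133$.

(ii) Suppose we delete $u$, whose parent is $v$. Only $c_T(v)$ changes, and it increases by one. If $v\in X$, then $\Gamma(X)\setminus V(T)$ gains $u$.

(iii) Call $X$ *tight* if $|X|\le2s$ and $f_T(X)=0$. By (1), a tight set has at most $s/r$ vertices. The function $f_T$ is submodular, so the union of two tight sets is tight. Hence the union $Y$ of all tight sets not containing $v$ is tight.

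Since $f_T(Y\cup\{v\})\ge0$, the vertex $v$ has a neighbour $u\notin V(T)\cup\Gamma(Y)$. Add $u$ as a child of $v$. If $v\in X$, then $f_T(X)$ does not change. If $v\notin X$, then $f_T(X)$ drops by at most one, and it does not drop when $X$ is tight.

(iv) Let $Y$ be a largest set with $|Y|\le3s$ and $|\Gamma(Y)\setminus V(T)|\le2r|Y|$. By (1), $2r|Y|\le|T|$. So $|Y|\le s$, and $W=V(T)\cup\Gamma(Y)$ has at most $2|T|$ vertices.

Let $|X|\le2s$ and $X'=X\setminus Y$. The maximality of $Y$ gives $|\Gamma(X')\setminus W|\ge2r|X'|$. By the girth condition, every vertex has at most two neighbours on $P$. Since $\Gamma(X\cap Y)\subseteq W$,
$$|\Gamma(X)\setminus(V(T)\cup V(P))|\ge|\Gamma(X\cap Y)\setminus V(T)|+(2r-2)|X'|\ge\sum_{v\in X}c_T(v).\qquad∎$$

We can now run the double-tree argument. Put $\ell_0=L+2\rho$.

**Proposition 8.** *Let $R\subseteq V(F)$ with $|R|\le n$, and suppose every vertex of $F$ has at most $2D$ neighbours in $R$. Let $x_1,y_1,x_2,y_2,\dots$ be distinct vertices of $R$. Let $\ell_1,\ell_2,\ldots\ge\ell_0$ be integers with sum at most $2n$ and with $\ell_i\equiv\pi(x_i)+\pi(y_i)\pmod2$. Then $F$ contains vertex-disjoint paths, the $i$th of length $\ell_i$ from $x_i$ to $y_i$, whose interiors avoid $R$.*

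*Proof.* For $h\ge\rho$, a *broom of height $h$* is a rooted tree of depth $h$ with $\lceil s/r^j\rceil$ vertices at depth $h-j$ for $0\le j\le h$, in which each vertex of depth less than $h$ has between $1$ and $r$ children. Brooms exist because $r^\rho\ge s$. A broom has $s$ leaves, all at depth $h$, and at most $h+s/32$ other vertices.

We build the paths one at a time. We maintain a good forest whose vertex set consists of $R$ and the paths already built, and in which the unused $x_i,y_i$ are isolated roots. Lemma 7(i) starts the process.

At step $i$, write $\ell_i=h+L+h'$ with $h,h'\ge\rho$. Use Lemma 7(iii) to grow brooms of heights $h$ and $h'$ at $x_i$ and $y_i$. Let $X$ and $Y$ be their leaf sets. Apart from these $2s$ leaves, the forest has at most $3n+s/16\le s/8$ vertices, so the size condition of Lemma 7 holds throughout.

Delete $X\cup Y$ from the forest using (ii), and take $W$ from (iv). Then $|W|\le s/4$, and
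$$\pi(X)+\pi(Y)\equiv\pi(x_i)+\pi(y_i)+h+h'\equiv L \pmod 2.$$
Lemma 6 gives a path $P$ of length $L$ from $X$ to $Y$ avoiding $W$. Extending $P$ through the two brooms to their roots gives a path of length $\ell_i$ from $x_i$ to $y_i$.

Add $V(P)$ to the forest using (iv). Then delete the unused broom vertices, deepest first, using (ii). This restores the invariant. ∎

## 4. The upper bounds

Put
$$z=\Big\lfloor\frac m{20k}\Big\rfloor,\qquad \lambda_0=2K(2\rho+1)+2\rho+\frac{2N}z,\qquad\Lambda=M^5 .$$
With $k,\Delta,K$ fixed, $z=\Theta(n)$ and $\ell_0,\lambda_0=O(\log n)$. So we can choose a constant $A$ such that, for all large $n$, the numbers $\lambda=A\log n$ and $t=\lceil2n/\lambda\rceil$ satisfy
$$\lambda\ge2\ell_0+\lambda_0+3\qquad\text{and}\qquad2\Lambda t\lambda_0\le z/2.\tag{2}$$
Let $\mathcal H$ be the family of $\lambda$-subdivisions with at most $n$ vertices and maximum degree at most $\Delta$.

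An *ear* of a hub $F$ is a path in $G$ such that:

- it has at most $\lambda_0$ vertices;
- its ends $a,b$ are distinct vertices of $F$, and its interior avoids $V(F)$;
- its length is congruent to $\pi(a)+\pi(b)+1$ modulo $2$.

Thus an ear has the opposite parity to the paths from $a$ to $b$ in $F$.

**Lemma 9.** *Let $F\subseteq J\subseteq G$, where $F$ is a hub. Then $F$ contains every bipartite member of $\mathcal H$. If $J$ contains $2\Lambda t$ vertex-disjoint ears of $F$, then $J$ contains every member of $\mathcal H$.*

*Proof.* Let $H\in\mathcal H$ be a $\lambda$-subdivision of $H_0$. Then $e(H)\le2n$, so $e(H_0)\le t$ and $|H_0|\le2t$. Call two vertices *far* if their distance in $G$ is at least $5$. Each vertex fails to be far from at most $\Lambda$ vertices.

If $H$ is bipartite, select no ears. Otherwise greedily select $t$ of the given ears so that ends of different selected ears are far. This is possible because each selection rules out at most $2\Lambda$ ears.

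Next place the vertices of $H_0$ in $F$, far from one another and from the ends of the selected ears. At each step at most $4\Lambda t=o(n)$ vertices are forbidden. Each side of $F$ has at least $s$ vertices, by (1) applied to a subset of the larger side. So we may prescribe the side of each vertex. If $H$ is bipartite, follow a proper $2$-colouring of $H$.

For each $v\in V(H_0)$, choose distinct $F$-neighbours $v_e$ of $v$, one for each edge $e$ of $H_0$ at $v$. Call $v$ together with these neighbours a *cluster*. Also call the two ends of a selected ear a cluster. Let $R$ be the union of all clusters, so $|R|\le6t\le n$. Different clusters are at distance at least $3$. Hence every vertex has at most $\Delta+1\le2D$ neighbours in $R$.

Suppose the edge $e=uv$ of $H_0$ is replaced by a path of length $\ell$. There are two cases.

- If $\ell\equiv\pi(u)+\pi(v)$, request a path of length $\ell-2$ from $u_e$ to $v_e$. This is always the case for bipartite $H$.
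- Otherwise assign to $e$ its own selected ear, with ends $a,b$ and length $g$. Request a path from $u_e$ to $a$ of length $\ell'\in\{\ell_0,\ell_0+1\}$, where $\ell'\equiv\pi(u_e)+\pi(a)$. Also request a path from $b$ to $v_e$ of length $\ell-2-g-\ell'$. By the definition of an ear, this length is congruent to $\pi(b)+\pi(v_e)$.

By (2), all requested lengths are at least $\ell_0$. Their sum is at most $2n$. Proposition 8 supplies the paths. Together with the assigned ears and the edges $vv_e$, they form a copy of $H$. ∎

**Proposition 10.** *Let $J$ be a spanning subgraph of $G$ that does not contain every member of $\mathcal H$. Then there is a set $Z$ of at most $N/(2k)$ vertices such that every subgraph of $J-Z$ with minimum degree at least $1200D$ is bipartite.*

*Proof.* **Step 1: splitting into linked pieces.** Start with the single piece $V(J)$. Whenever a piece $U$ is such that $J[U]$ is not $(m,2z)$-linked, take a separation $(U_1,U_2)$. Put $U_1\cap U_2$ into $Z$, and replace $U$ by $U_1\setminus U_2$ and $U_2\setminus U_1$.

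Pieces are disjoint and always have at least $m/2$ vertices. So the process ends with at most $2K$ pieces and $|Z|\le4Kz$. No edge of $J$ joins different pieces. Each final piece $U$ has the following property.

> $(*)$ If $X,Y\subseteq U$ have size at least $m$ and $|W'|\le z$, then $J[U]-W'$ contains a path from $X$ to $Y$ with at most $N/z$ vertices.

Indeed, Menger's theorem gives more than $2z$ disjoint paths from $X$ to $Y$, and more than $z$ of them avoid $W'$.

**Step 2: deleting ears.** Consider a piece $U$ such that $J[U]$ has a subgraph of minimum degree at least $1200D$. Other pieces need no attention. By Lemma 5, $J[U]$ contains a hub $F$.

Take a maximal family of vertex-disjoint ears of $F$ in $J[U]$, and let $W$ be the set of their vertices. By Lemma 9 and (2), $|W|\le z/2$. Add $W$ to $Z$. After doing this for every piece, $|Z|\le5Kz\le N/(2k)$.

Suppose that $J[U]-W$ has a connected non-bipartite subgraph $J'$ with $\delta(J')\ge1200D$. We will find an ear in $J[U]-W$, contradicting maximality.

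**Step 3: a short odd cycle.** By Lemma 4(a), $J'$ cannot contain $K+1$ disjoint balls of radius $\rho$. So its diameter is less than $K(2\rho+1)$, and a shortest odd cycle $Q$ of $J'$ has at most $2K(2\rho+1)$ vertices.

In $J'$, every vertex has at most two neighbours on $Q$. To see this, note first that $Q$ has no chord in $J'$. If a vertex outside $Q$ had three neighbours on it, they would cut $Q$ into three arcs. Each arc has length at least $2$, as $G$ has no triangle. An odd arc would then give a shorter odd cycle.

**Step 4: a new ear.** Suppose $Q$ has at least two vertices in $F$. Cut $Q$ into paths at these vertices. For each path, add its length to the values of $\pi$ at its ends. These numbers have odd sum, so one of the paths is an ear.

Now suppose $Q$ has at most one vertex in $F$. Let $P_1$ be a shortest path in $J[U]-W$ from $V(Q)$ to $V(F)$, and let $a$ be its end on $Q$. Applying $(*)$ to $V(F)$ and a ball of radius $\rho$ in $J'$ centred on $Q$ gives $|P_1|\le\rho+N/z$.

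Since $P_1$ is a shortest path, each vertex of $J[U]-W$ has at most three neighbours on it. So every vertex of $J'$ has at least $1200D-5$ neighbours in $J''=J'-V(Q)-V(P_1)$.

Choose $b\in V(Q)\setminus\{a\}$ and a $J'$-neighbour $b'$ of $b$ in $J''$. The ball of radius $\rho$ about $b'$ in $J''$ has at least $m$ vertices. The set $W'=W\cup V(Q)\cup V(P_1)$ has at most $z/2+\lambda_0\le z$ vertices. By $(*)$, $J[U]-W'$ contains a path $P_2$ from $b'$ to $V(F)$ with at most $\rho+N/z$ vertices. Stop it at its first vertex in $F$.

Join $P_1$ and $P_2$ through the edge $bb'$ and either arc of $Q$ from $a$ to $b$. The two resulting paths have the same ends, meet $F$ only in these ends, and have at most $\lambda_0$ vertices. Their lengths have different parities, so one is an ear. ∎

### Proof of the upper bounds in Theorem 2

Colour $E(G)$ with $k$ colours, and let $G_i$ be the spanning subgraph in colour $i$.

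*Bipartite case.* Take $K=15000k$. By (G2), $e(G)\ge DKN/25=600kDN$. So some $G_i$ contains a hub by Lemma 5, and hence every bipartite member of $\mathcal H$ by Lemma 9. Also $e(G)\le DK^2m/4=O((\log k+\Delta)k^2n)$.

*General case.* Take $K=2\cdot10^5\cdot2^k$, so that $e(G)=O((k+\Delta)4^kn)$. Suppose that no $G_i$ contains every member of $\mathcal H$, and let $Z_i$ be the set given by Proposition 10 for $G_i$. We encode vertices by subcubes of $\{0,1\}^k$, as Jenssen and Skokan [11] do for complete graphs.

In $G_i-Z_i$, repeatedly remove a vertex whose current degree is less than $1200D$. Orient its remaining edges away from it and give it the label $\sigma_i=*$. The graph that remains is bipartite, possibly empty. Give its two sides the labels $\sigma_i=0$ and $\sigma_i=1$.

Each vertex outside $\bigcup_iZ_i$ now has a word $\sigma\in\{0,1,*\}^k$. Let $N_j$ be the number of these vertices whose word has exactly $j$ stars. Then $\sum_jN_j\ge N/2$.

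Fix $j$ and $\xi\in\{0,1\}^k$. Let $X$ be the set of vertices whose word has $j$ stars and agrees with $\xi$ elsewhere. An edge of colour $i$ inside $X$ cannot have both ends unstarred in coordinate $i$. So it is oriented away from a vertex with $\sigma_i=*$. Hence $e_G(X)\le1200Dj|X|$, and (G2) gives
$$|X|\le(1+30000j)m.$$

A word with $j$ stars agrees with $2^j$ choices of $\xi$. Summing over $\xi$ gives $2^jN_j\le2^k(1+30000j)m$. Therefore
$$\frac N2\le\sum_jN_j\le2^km\sum_{j\ge0}\frac{1+30000j}{2^j}=60002\cdot2^km<\frac N2,$$
a contradiction. ∎

## 5. The lower bounds

This section is independent of Sections 2–4, and its notation is new.

The next lemma uses Johansson's reweighting and entropy idea for graphs with colourable neighbourhoods [12]. Closely related sequential processes are used by Martinsson [16] and Dhawan [4]. We need two-sided bounds and bounded-range dependence, so we give a proof.

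**Lemma 11.** *Let $J$ be a $t$-partite graph with maximum degree at most $d$. Let $0<w<1$ satisfy $dw\log(2t)\le\frac12\log(1/w)$. Then $J$ has a random independent set $I$ with*
$$w/4\le\Pr(v\in I)\le w/2\qquad\text{for every vertex }v,$$
*such that the events $u\in I$ and $v\in I$ are independent whenever $u$ and $v$ are at distance greater than $2t$.*

*Proof.* Let the parts be $V_1,\dots,V_t$. Give every vertex the initial weight $\omega(v)=w$. Process the vertices one at a time, first those of $V_1$, then those of $V_2$, and so on.

When $v$ is processed, do nothing if $\omega(v)>1$. Otherwise *activate* $v$ with probability $\omega(v)$. If $v$ is activated, do exactly one of the following:

- with probability $1/2$, put $v$ in $I$ and set the weights of all its later neighbours to $0$;
- for each $i\in\{1,\dots,t\}$, with probability $1/(2t)$, multiply the weights of its later neighbours in $V_i$ by $2t$ and set the weights of its other later neighbours to $0$.

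The set $I$ is independent. Use an independent random seed at each vertex. By induction on $i$, the outcome at a vertex of $V_i$ depends only on seeds within distance $i-1$. This gives the last assertion.

Each $\omega(u)$ is a martingale. If $uv$ is an edge, then $\omega(u)\omega(v)$ is a supermartingale until the first of $u,v$ is processed. Indeed, processing a vertex adjacent to just one of them preserves the expected product. Activating a common neighbour makes the product $0$, because $u$ and $v$ lie in different parts.

Put $\phi(a)=a\log(a/w)$ and $\phi(0)=0$. Every weight is $0$ or at least $w$, so $\phi(\omega(u))\ge0$, with equality at the start. Processing an earlier neighbour $v$ of $u$ increases $\phi(\omega(u))$ by at most $\omega(v)\omega(u)\log(2t)$ in conditional expectation. Hence the final weight $\omega^*$ of $u$ satisfies $\mathbb E\,\omega^*=w$ and
$$\log(1/w)\,\mathbb E\big[\omega^*\mathbf 1_{\omega^*>1}\big]\le\mathbb E\,\phi(\omega^*)\le dw^2\log(2t)\le\frac w2\log(1/w).$$
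So $\Pr(u\in I)=\frac12\mathbb E[\omega^*\mathbf 1_{\omega^*\le1}]$ lies between $w/4$ and $w/2$. ∎

Part (a) of the next proposition is what we need for odd cycles. Part (b) is a version of the balls-and-bins argument of Beke, Li and Sahasrabudhe [1], stated for vertex covers. The scheme of splitting by degree and removing one colour at a time also follows [1].

**Proposition 12.** *There is an absolute constant $C_1$ such that, for every $x\ge3$ and every integer $n\ge n_0(x)$, each graph with at most $xn$ edges has*

(a) *a vertex colouring with at most $C_1\sqrt{x/\log x}$ colours in which every monochromatic component has at most $n$ vertices;*

(b) *an edge colouring with at most $C_1\sqrt{x/\log x}$ colours in which every monochromatic component has a vertex cover of size at most $n$.*

*Proof.* Let $y_0$ be a large absolute constant.

**Claim.** *Let $G$ have $yn$ edges, where $y_0\le y\le x$, and put $h=\sqrt{y\log y}$. Then $G$ has*

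(a′) *a vertex set $I$ that meets at least $hn/16000$ edges, such that each component of $G[I]$ has at most $n$ vertices;*

(b′) *a subgraph with at least $hn/16000$ edges in which each component has a vertex cover of size at most $n$.*

Given the claim, repeatedly assign a new colour to such a set (for (a)) or subgraph (for (b)) and remove it. Halving the number of edges from $yn$ takes $O(\sqrt{y/\log y})$ steps. Summing over $y=x,x/2,\dots$, we reach fewer than $y_0n$ edges after $O(\sqrt{x/\log x})$ steps. The remaining edges, or non-isolated vertices, split into $O(1)$ classes of size at most $n$. Isolated vertices need one more colour. So it suffices to prove the claim.

Put $b=\lceil\log_2\log y\rceil$ and partition the vertices by degree:

- $U_0$ contains the vertices of degree greater than $h$;
- for $1\le j\le b$, $U_j$ contains those with degree in $(h/2^j,\,h/2^{j-1}]$;
- $U_\infty$ contains the rest, whose degrees are at most $h/\log y=y/h$.

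Orient each edge towards an end of larger degree, breaking ties arbitrarily. Since $2+\sum_{j\ge1}2^{-j/2}<5$, one of the following cases holds.

**Case 1: $U_0$ receives at least $yn/5$ edges.** As $|U_0|\le2yn/h$, we can split $U_0$ into at most $3y/h$ sets of size at most $n$. One of them receives at least $hn/15$ edges. This set and these edges give (a′) and (b′).

**Case 2: $U_\infty$ receives at least $yn/5$ edges.** These edges lie inside $U_\infty$. Greedy colouring splits the vertices of $G[U_\infty]$ into at most $2y/h$ independent sets, and its edges into at most $2y/h$ matchings. One of the sets meets at least $hn/10$ edges, and one of the matchings has at least $hn/10$ edges.

**Case 3: $U_j$ receives at least $2^{-j/2}yn/5$ edges, for some $1\le j\le b$.** Put $d=h/2^{j-1}$. Then $y/h\le d\le h$ and
$$\frac{2^{-j/2}yn}{5d}\le|U_j|\le\frac{4yn}{d}.\tag{3}$$

*Proof of (a′).* Split $U_j$ as equally as possible into $t=4^j$ parts $V_i$. Let $J$ be the graph on $U_j$ formed by the edges of $G$ between different parts. Put $w=2^{j/2}h/(100y)$. Since $2^j\le2\log y$, we have $w\le y^{-1/3}$. Also
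$$dw\log(2t)=\frac{(2j+1)\log2}{50\cdot2^{j/2}}\log y\le\frac{\log y}{20}\le\frac12\log(1/w).$$
Let $I$ be the random set given by Lemma 11. By (3),
$$\mathbb E|I\cap V_i|\le\frac n{100}+1\qquad\text{and}\qquad\mathbb E|I|\ge\frac{hn}{2000d}\ge\frac n{2000}.$$

Both $d$ and $t$ are bounded in terms of $x$. So, by the last assertion of Lemma 11, these random variables have variance $O_x(n)$. Chebyshev's inequality gives an outcome with $|I\cap V_i|\le n$ for all $i$ and $|I|\ge hn/(4000d)$.

Each component of $G[I]$ lies within one $V_i$. Every vertex of $I$ has degree greater than $d/2$ in $G$, so $I$ meets at least $d|I|/4\ge hn/16000$ edges.

*Proof of (b′).* By taking a random subset, we find $S\subseteq U_j$ such that the set $E'$ of edges directed from outside $S$ into $S$ has size at least $2^{-j/2}yn/20$. Each tail $v$ of an edge of $E'$ lies in $d_v\le d$ edges of $E'$.

Now put $t=\lceil8y/d\rceil$, so that $y^{1/3}\le t\le9y/d$. Throw the vertices of $S$ independently and uniformly into $t$ bins. Each tail chooses a bin containing the largest number of its $E'$-neighbours, and keeps only its $E'$-edges into that bin. Every component of the kept graph is then covered by a single bin.

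Let $\mu(a)$ be the expected maximum load when $a$ balls are thrown into $t$ bins. Put $\ell=\lfloor\log y/(10j)\rfloor$, so $\ell\ge\log y/(20j)$. We show that $\mu(\lceil d\rceil)\ge\ell/2$.

Among $\lceil d\rceil$ balls, take $\ell$ disjoint groups of $g=\lfloor d/\ell\rfloor\ge d/\log y$ balls each. We have $g/t\ge d^2/(9y\log y)=\frac49\,4^{-j}$. So a given group hits a given bin with probability at least $\frac12\min\{1,g/t\}\ge18^{-j}$. A given bin therefore has load at least $\ell$ with probability at least $18^{-j\ell}\ge y^{-1/3}$.

Hence the number $\zeta$ of bins with load at least $\ell$ has mean at least $1$. The events for two different bins are negatively correlated, since increasing the load of one bin stochastically decreases the load of the other. Thus $\mathbb E\zeta^2\le\mathbb E\zeta+(\mathbb E\zeta)^2$, and $\Pr(\zeta>0)\ge1/2$ by the Cauchy–Schwarz inequality. This proves $\mu(\lceil d\rceil)\ge\ell/2$.

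The function $\mu$ is increasing and subadditive, so $\mu(d_v)\ge\mu(\lceil d\rceil)/\lceil d/d_v\rceil\ge d_v\ell/(4d)$. The expected number of kept edges is therefore at least
$$\frac{|E'|\ell}{4d}\ge\frac{2^{j/2}}{j}\cdot\frac{hn}{3200}\ge\frac{hn}{4000}.$$
By (3), each bin has expected size at most $n/2$. So the probability that some bin has more than $n$ vertices tends to $0$ as $n\to\infty$. At most $xn$ edges are ever kept. Hence some outcome has all bins of size at most $n$ and keeps at least $hn/8000$ edges. ∎

We use Proposition 12 in the following form. Let $q$ exceed a suitable absolute constant and put $x=C_1^{-2}q^2\log q$. Then $x\ge q$, so $C_1\sqrt{x/\log x}\le q$. Thus, for $n'$ large in terms of $q$:

> $(**)$ Every graph with at most $C_1^{-2}q^2(\log q)\,n'$ edges has $q$-colourings as in (a) and (b), with $n'$ in place of $n$.

### Proof of the lower bounds in Theorem 2

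In each case it suffices to prove the two summands separately. For the summand not involving $\Delta$, we may assume that $k$ exceeds an absolute constant, since $\hat R_k(H)\ge n-1$.

*Non-bipartite case.* Let $H$ be any connected non-bipartite graph with $n\ge n_0(k)$ vertices and maximum degree $\Delta$. Put $q=2^{k-1}$.

Suppose $V(G)$ splits into $q$ classes, none of which contains a copy of $H$. Label the classes by $\{0,1\}^{k-1}$. Colour each edge between different classes by the first coordinate in which their labels differ, and give colour $k$ to the edges inside classes. The first $k-1$ colours are bipartite, and $H$ is connected, so there is no monochromatic $H$.

By $(**)$ with $n'=n-1$, such a partition exists whenever $e(G)\le C_1^{-2}q^2(\log q)(n-1)$. Hence $\hat R_k(H)=\Omega(k4^kn)$.

Such a partition also exists whenever $e(G)\le\Delta q^2(n-1)/8$. In this case at most $q(n-1)/2$ vertices have degree at least $\Delta q/2$. Split them into $q/2$ classes of size at most $n-1$. Split the other vertices into $q/2$ classes so as to minimise the number of edges inside classes. Each of these vertices has fewer than $\Delta$ neighbours in its own class, since otherwise moving it would reduce that number. Hence $\hat R_k(H)=\Omega(\Delta4^kn)$.

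*Bipartite case.* When $\lambda\ge6$, the interiors of the paths of an $n$-vertex $\lambda$-subdivision contain a matching with more than $n/4$ edges. So $H$ has no vertex cover of size $n'=\lfloor n/4\rfloor$. Applying $(**)$ with $q=k$ gives $\hat R_k(H)=\Omega(k^2(\log k)n)$.

The bound $\Omega(\Delta k^2n)$ is essentially due to DeBiasio [3]; here is a short proof. Put $k'=\lfloor k/2\rfloor$ and suppose $e(G)\le (k')^2(\Delta-1)n'/2$. At most $k'n'$ vertices have degree at least $k'(\Delta-1)$. The edges meeting them can be given $k'$ colours, each with a vertex cover of size at most $n'$. By Vizing's theorem the other edges split into $k'(\Delta-1)$ matchings, and hence into $k'$ graphs of maximum degree less than $\Delta$. No colour contains $H$.

This completes the proofs of Theorems 2 and 1. ∎
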